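# The exact budget threshold for protecting flows under targeted attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matuschke, McCormick, Oriolo, Peis and Skutella showed that a flow can be optimally protected against a budgeted interdictor in polynomial time if protection is designed from scratch. They also showed that the problem is inapproximable if existing protection must be upgraded, and asked whether changing the players' budgets restores approximability. We determine the exact threshold for every set of initial protection levels. At the threshold, a polynomial-time algorithm attains the full optimal value. Below it, saving any flow at all is NP-hard. We also address their second question by proving almost-polynomial hardness of approximation for Maximum Robust Flow, assuming Almost-ETH.

## 1. Introduction

### 1.1 The model

An instance of the problem CP of [1] consists of:

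- a digraph with $m$ arcs, a source $s$ and a sink $t$;
- for each arc $e$, a capacity $u_e\ge0$, an initial interdiction cost $c^0_e\ge0$ and a price $\gamma_e\in[0,\infty]$;
- budgets $B_F,B_I>0$.

Finite data are rational, and $0\cdot\infty=0$. We may assume that no arc enters $s$ or leaves $t$.

A *flow* $x$ assigns values $x_P\ge0$ to $s$–$t$ paths, subject to $x(e):=\sum_{P\ni e}x_P\le u_e$. Put $|x|=\sum_Px_P$. A *plan* is a pair $(x,c)$ with $c_e\in[c_e^0,\infty]$. Its cost is
$$\operatorname{cost}(x,c)=\sum_e\gamma_e(c_e-c^0_e)\,x(e).$$
Stealing one unit of flow from $P$ costs $c_P=\min_{e\in P}c_e$. Against an interdictor with budget $B$, the plan has value
$$\operatorname{val}_B(x,c)=\min\Big\{|x|-|z| : 0\le z\le x,\ \sum_Pc_Pz_P\le B\Big\}.$$
Let OPT be the supremum of $\operatorname{val}_{B_I}$ over plans of cost at most $B_F$.

An **$(\alpha,\beta,\rho)$-algorithm** runs in polynomial time and returns a plan with
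$$\operatorname{cost}(x,c)\le\beta B_F,\qquad \operatorname{val}_{B_I/\rho}(x,c)\ge\alpha\cdot\mathrm{OPT}.$$
In our negative results, $\alpha$ may be any positive function of the instance.

### 1.2 Previous results

The following results are proved in [1]. Theorem numbers refer to the arXiv version.

- The problem FP, in which $c=c^0$ is fixed, is solvable in polynomial time by linear programming with a separation oracle (Theorem 2.1 and Lemma 2.2).
- If $c^0\equiv0$, there is a $(1,1,1)$-algorithm (Theorem 3.2).
- In general there is no $(\alpha,1,1)$-algorithm unless P = NP (Theorem 4.1).

That paper ends with two questions. The first is whether approximation becomes possible with $\beta>1$ or $\rho>1$. I know of no previous result on this question.

The second asks for a better approximation or a stronger inapproximability result for *Maximum Robust Flow* (MRF). In MRF, the interdictor deletes $k$ arcs and destroys all flow on the paths through them. Bertsimas, Nasrabadi and Orlin [2] gave a $\big(1+(k/2)^2/(k+1)\big)$-approximation. Disser and Matuschke [3] proved strong NP-hardness. Matuschke [4] proved NP-hardness for every fixed $k\ge2$, and $\mathrm P^{\mathrm{NP}[\log]}$-hardness in general. He notes that no hardness of approximation is known beyond the exclusion of an FPTAS.

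### 1.3 New results

Let $\Lambda=\{\ell_1<\dots<\ell_q\}$ be a set of positive rationals, and put $\ell_0=0$. Write CP($\Lambda$) for the instances with all $c^0_e\in\Lambda\cup\{0\}$. For rational $\beta\ge1$, define
$$\boxed{\ \rho^*=\rho^*(\Lambda,\beta)=\frac1\beta+\sum_{j=1}^q\Big(1-\frac{\ell_{j-1}}{\ell_j}\Big).\ }$$

**Theorem 1 (exact threshold).**

(a) CP($\Lambda$) has a $(1,\beta,\rho^*)$-algorithm. It runs in polynomial time even when $\Lambda$ and $\beta$ are part of the input.

(b) Fix any nonempty $\Lambda$, any $\beta\ge1$ and any rational $\rho$ with $1\le\rho<\rho^*$. It is strongly NP-hard to distinguish between the following cases in CP($\Lambda$):

- $\mathrm{OPT}>0$;
- every plan of cost at most $\beta B_F$ has $\operatorname{val}_{B_I/\rho}=0$.

Hence there is no $(\alpha,\beta,\rho)$-algorithm unless P = NP.

The case $\Lambda=\emptyset$, $\beta=1$ of (a) recovers the polynomial solvability of the design problem in [1]. The case $\beta=\rho=1$ of (b) recovers the hardness theorem of [1].

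We also determine how the threshold grows with the size of the network.

**Theorem 2.**

(a) CP has a $(1,1,m+1)$-algorithm. Unless P = NP, it has no $(\alpha,2^m,m^{1-\varepsilon})$-algorithm for any $\varepsilon>0$.

(b) On instances whose data are integers at most $m$, there is a $(1,1,2+\ln m)$-algorithm. For each constant $\beta\ge1$ there is $\delta>0$ such that these instances have no $(\alpha,\beta,\delta\ln m)$-algorithm unless P = NP.

A short observation improves the running time for the basic problem.

**Theorem 3.** FP is solvable in strongly polynomial time.

Our last result concerns the second question. *Almost-ETH* [5] asserts that, for every $\xi>0$, 3SAT on $n$ variables cannot be solved in time $O(2^{n^{1-\xi}})$. This assumption is weaker than ETH.

**Theorem 4.** Assume Almost-ETH and let $\varepsilon\in(0,1)$. No polynomial-time algorithm for MRF always finds a flow within a factor $2^{(\log_2m)^{1-\varepsilon}}$ of optimal. This holds even on acyclic networks whose paths have at most four arcs.

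**Sources of ideas.** Sums like the one in $\rho^*$ occur in the analysis of single-price algorithms and revenue-ordered assortments [9, 10]. The reduction in [1] starts from two disjoint paths, and placing copies of that problem in a grid is due to Guruswami et al. [8]. The additional ingredients here are thin strands crossing thick rows, and a cut argument that yields the exact constant. Section 6 draws on the links between interdiction and dense subgraphs in [3, 11], and on the pruning argument for P-selective sets [12].

## 2. The algorithm: proof of Theorem 1(a)

Put $B=B_I/\rho^*$. For a flow $y$, define
$$\Gamma_\tau(y)=\sum_{e:\,c^0_e\le\tau}\gamma_e\,y(e),\qquad 
\pi_j(y)=\sum_e\gamma_e(\ell_j-c^0_e)^+\,y(e)=\int_0^{\ell_j}\Gamma_\tau(y)\,d\tau .$$
For $\tau\ge\ell_q$, the quantity $\Gamma_\tau(y)$ equals $\Gamma(y):=\sum_e\gamma_ey(e)$.

The algorithm solves $q+1$ linear programs:
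$$\mathrm{LP}_j:\quad\max\Big\{|y|-\frac{\lambda B}{\ell_j} : y\text{ a flow},\ \lambda\ge1,\ \pi_j(y)\le\lambda B_F\Big\}\qquad(1\le j\le q),$$
$$\mathrm{LP}_{q+1}:\quad\max\Big\{|y|-\frac{B\,\Gamma(y)}{\beta B_F} : y\text{ a flow}\Big\}.$$
An arc with an infinite coefficient is required to carry no flow. Each program can be solved in arc variables. We then decompose the solution into paths and discard cycles, which harms neither feasibility nor the objective.

Each solution gives a plan.

- For $j\le q$, put $c_e=c^0_e+(\ell_j-c^0_e)^+/\lambda$. The cost is $\pi_j(y)/\lambda\le B_F$. Since $\lambda\ge1$, every $c_e$ is at least $\ell_j/\lambda$.
- For $j=q+1$, put $c_e=c^0_e+\beta B_F/\Gamma(y)$, read as $\infty$ if $\Gamma(y)=0$. The cost is at most $\beta B_F$.

If all $c_e\ge a$, the interdictor steals at most $B/a$. So in both cases $\operatorname{val}_B(y,c)$ is at least the LP objective.

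Let $W$ be the largest of the $q+1$ optimal values, and return the corresponding plan. We have $W\ge0$, because $y=0$ is feasible for $\mathrm{LP}_{q+1}$. It remains to prove $\mathrm{OPT}\le W$.

Fix a plan $(x,c)$ of cost at most $B_F$. Let $x^\tau$ be the restriction of $x$ to the paths with $c_P>\tau$. We have $x^\tau(e)\le x(e)$, and $x^\tau(e)=0$ for $\tau\ge c_e$. Therefore
$$\int_0^\infty\Gamma_\tau(x^\tau)\,d\tau\le\operatorname{cost}(x,c)\le B_F.\tag{1}$$

Let the interdictor steal everything except the $\min\{W,|x|\}$ most expensive units. The amount stolen from paths with $c_P>\tau$ is $(|x^\tau|-W)^+$. This attack therefore costs
$$\int_0^\theta(|x^\tau|-W)\,d\tau,\qquad\text{where }\theta=\sup\big(\{0\}\cup\{\tau\ge0:|x^\tau|>W\}\big).\tag{2}$$
We bound this integral one interval at a time.

**Intervals below $\ell_q$.** Let $j\le q$ with $\ell_{j-1}<\theta$. Put
$$b=\min\{\ell_j,\theta\},\qquad \delta=b-\ell_{j-1},\qquad y=\frac1\delta\int_{\ell_{j-1}}^bx^\tau\,d\tau,\qquad\lambda=\frac{\ell_j-\ell_{j-1}}\delta\ge1.$$
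Then $y$ is a flow, and $y\le x^\tau$ for all $\tau\le\ell_{j-1}$. The functional $\Gamma_\tau$ does not change on $[\ell_{j-1},\ell_j)$. Hence, by (1),
$$\frac{\pi_j(y)}\lambda=\frac1\lambda\int_0^{\ell_{j-1}}\Gamma_\tau(y)\,d\tau+\delta\,\Gamma_{\ell_{j-1}}(y)\le\int_0^b\Gamma_\tau(x^\tau)\,d\tau\le B_F.$$
Thus $(y,\lambda)$ is feasible for $\mathrm{LP}_j$, so $|y|-W\le\lambda B/\ell_j$. Consequently
$$\int_{\ell_{j-1}}^b(|x^\tau|-W)\,d\tau=\delta(|y|-W)\le B\Big(1-\frac{\ell_{j-1}}{\ell_j}\Big).$$

**The last interval.** Suppose $\theta>\ell_q$, and take any finite $b\in(\ell_q,\theta]$. Put $\delta=b-\ell_q$, and let $y$ be the average of $x^\tau$ over $[\ell_q,b]$. By (1), $\delta\,\Gamma(y)\le B_F$. Using $y$ in $\mathrm{LP}_{q+1}$ gives
$$\int_{\ell_q}^b(|x^\tau|-W)\,d\tau=\delta(|y|-W)\le\frac{\delta B\,\Gamma(y)}{\beta B_F}\le\frac B\beta.$$

Summing these bounds and letting $b\to\theta$ shows that (2) is at most $\rho^*B=B_I$. So the attack is affordable and $\operatorname{val}_{B_I}(x,c)\le W$. ∎

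## 3. The matching lower bound: proof of Theorem 1(b)

### 3.1 Two lemmas

The *strength* of a plan is $S(x,c)=\sum_Pc_Px_P$, the cost of stealing all its flow. Thus
$$\operatorname{val}_B(x,c)>0\iff S(x,c)>B.\tag{3}$$

Call an arc *frozen at $\ell$* if it has initial cost $\ell$ and price $\infty$. In a plan of finite cost, every flow-carrying path through such an arc has $c_P\le\ell$. Infinite prices are only a convenience.

**Lemma 5.** Replacing all infinite prices by $\beta B_F/\eta$ increases the supremum of the strength of plans of cost at most $\beta B_F$ by at most $\eta$.

*Proof.* Let $(x,c)$ be such a plan for the new prices. Obtain $c'$ by resetting the formerly frozen arcs to their initial costs. Then $(x,c')$ costs at most $\beta B_F$ at the old prices. For every path,
$$c_P\le c'_P+\sum_{e\in P\text{ frozen}}(c_e-c^0_e).$$
Multiplying by $x_P$ and summing gives $S(x,c)\le S(x,c')+\eta$. ∎

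We reduce from the following NP-complete problem [7]. Given a digraph $G$ with $g$ arcs and distinct terminals $s_1,t_1,s_2,t_2$, decide whether it has arc-disjoint paths $P_1$ from $s_1$ to $t_1$ and $P_2$ from $s_2$ to $t_2$.

A *junction of level $\ell$* is a copy of $G$ in which every arc has initial cost $\ell$ and price 1.

**Lemma 6.** Let $G$ be a no-instance. Suppose a plan spends at most $b$ inside a junction of level $\ell$, and at least $f>0$ units of flow traverse the junction from $s_1$ to $t_1$. Then every path $P$ traversing it from $s_2$ to $t_2$ has $c_P\le\ell+b/f$.

*Proof.* Let $Q$ be the part of $P$ in the junction. It shares an arc with every $s_1$–$t_1$ path in the junction, so $\sum_{e\in Q}x(e)\ge f$. Hence $b\ge\sum_{e\in Q}(c_e-\ell)x(e)\ge(c_P-\ell)^+f$. ∎

### 3.2 The construction

Let $q\ge1$ and $k=q+1$, and let $1/\eta\ge2$ be an integer. Define
$$\ell_k=\ell_q/\eta,\qquad w_j=1/\ell_j\ \ (1\le j\le q),\qquad w_k=\frac1{\beta\ell_k},\qquad w_{k+1}=0.$$
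Put $d_j=w_j-w_{j+1}$. Then $0<d_j\le w_j\le1/\ell_j$ and $\sum_{i\ge j}d_i=w_j$ for $1\le j\le k$. Finally put
$$C=k^2(g+1),\qquad p=\frac{\beta C}\eta,\qquad B_F=C+\frac p\beta,\qquad M=\Big\lceil\frac{\beta B_F}{\eta^2}\Big\rceil.$$

There are $M$ *strands* of each colour $j=1,\dots,k$. Order all strands from left to right by nondecreasing colour, and write $j(z)$ for the colour of strand $z$.

The network has nodes $s,t,r_1,\dots,r_k$. It also has a junction $G_{i,z}$ of level $\ell_i$ for every strand $z$ and every $1\le i<j(z)$. These are connected by new arcs as follows.

- **Strand $z$**, of colour $j$, starts at $s$, passes through $G_{1,z},\dots,G_{j-1,z}$ in this order, and ends at $r_j$. It enters each junction at $s_2$ and leaves it at $t_2$. Its $j$ connecting arcs, the *strand arcs*, have capacity $d_j/M$.
- **Row $i$** starts at $r_i$, passes through the junctions $G_{i,z}$ from left to right, and ends at $t$. It enters each junction at $s_1$ and leaves it at $t_1$. Its connecting arcs are the *row arcs*. Row $k$ is the single arc $(r_k,t)$, called the *toll arc*.

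All arcs other than strand arcs have capacity $w_1$, which is the total capacity leaving $s$.

For $j\le q$, the strand arcs of colour $j$ and the row arcs of row $j$ are frozen at $\ell_j$. Strand arcs of colour $k$ have initial cost 0 and price 1. The toll arc has initial cost 0 and price $p$.

All initial costs lie in $\Lambda\cup\{0\}$. Contracting the junctions gives an acyclic digraph, so a path visits each junction at most once.

### 3.3 Analysis

**Lemma 7.** If $G$ is a yes-instance, some plan of cost at most $B_F$ raises no frozen arc and has strength at least $\rho^*-\eta$.

*Proof.* For each strand of colour $j$, send $d_j/M$ units along the strand, using $P_2$ in its junctions. Continue along row $j$, using $P_1$ in its junctions. Raise the copies of $P_2$ on this strand to $\ell_j$. Raise the strand arcs of colour $k$ and the toll arc to $\ell_k$.

Since $P_1$ and $P_2$ are arc-disjoint, each raised arc other than the toll arc carries the flow of a single strand. It therefore costs at most $\ell_jd_j/M\le1/M$. Each of the $kM$ strands has at most $k(g+1)$ such arcs, so together they cost at most $C$. The toll arc costs $p\ell_kw_k=p/\beta$. The total is at most $B_F$.

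The paths of colour $j$ have $c_P=\ell_j$. So the strength is
$$\sum_{j=1}^k\ell_jd_j=\sum_{j=1}^k(\ell_j-\ell_{j-1})w_j=\sum_{j=1}^q\Big(1-\frac{\ell_{j-1}}{\ell_j}\Big)+\frac{1-\eta}\beta\ge\rho^*-\eta.\qquad∎$$

**Lemma 8.** If $G$ is a no-instance, every plan of cost at most $\beta B_F$ has strength at most $1+2k\eta$.

*Proof.* Fix such a plan $(x,c)$. Call $G_{i,z}$ *busy* if at least $\eta/\ell_{j(z)}$ units of flow both enter and leave it by row arcs. Define the *height* $h(z)$ to be the least $i$ for which $G_{i,z}$ is busy. If there is no such $i$, put $h(z)=j(z)$. Let $H=\max_zh(z)$.

We show that a large $H$ forces the flow to be small, while a small $H$ forces it to be poorly protected.

**Claim A.** $|x|\le(1+2q\eta)/\ell_H$.

Choose a strand $z$ of height $H$, so that $j(z)\ge H$. Let $X$ consist of $s$, the nodes $r_i$ with $i<H$, and the junctions $G_{i,z'}$ with $i<H$ and $z'$ strictly left of $z$. The arcs leaving $X$ are exactly:

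1. the first arc of $z$ and of each strand to its right;
2. the $H$-th strand arc of each strand strictly left of $z$ that has colour at least $H$;
3. the row arc entering $G_{i,z}$, for each $i<H$.

The first two classes together contain exactly one arc from each strand of colour at least $H$, and no other arcs. Their total capacity is $w_H\le1/\ell_H$.

For $i<H$, the junction $G_{i,z}$ is not busy. Flow entering it by the row arc leaves by a row arc or by a strand arc. So this flow is at most
$$\frac\eta{\ell_{j(z)}}+\frac{d_{j(z)}}M\le\frac{2\eta}{\ell_H}.$$
There are at most $q$ arcs in the third class, which proves the claim.

**Claim B.** If $H\le q$, then $S(x,c)\le\ell_H|x|+\eta$.

Let $b_z$ be the amount spent inside $G_{h(z),z}$, and put $b_z=0$ if $h(z)=j(z)$. These junctions are distinct, so $\sum_zb_z\le\beta B_F$. We show that every flow-carrying path $P$ starting on strand $z$ satisfies
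$$c_P\le\ell_{h(z)}+b_z\,\ell_{j(z)}/\eta.\tag{4}$$

If $h(z)=j(z)$, the first arc of $P$ is frozen at $\ell_{h(z)}$, because $h(z)\le q$. If $P$ uses a row arc of one of the rows $1,\dots,h(z)$, that arc is frozen at a level at most $\ell_{h(z)}$. In the remaining case, $P$ stays on its strand and traverses the busy junction $G_{h(z),z}$ from $s_2$ to $t_2$. Then Lemma 6 gives (4).

At most $1/(M\ell_{j(z)})$ units of flow start on $z$. Multiplying (4) by $x_P$ and summing gives
$$S(x,c)\le\ell_H|x|+\frac{\sum_zb_z}{\eta M}\le\ell_H|x|+\eta,$$
as claimed.

If $H\le q$, the two claims give $S(x,c)\le1+(2q+1)\eta$.

Now suppose $H=k$. The paths through the toll arc $e$ contribute at most $c_ex(e)\le\beta B_F/p=1+\eta$ to the strength. Every other path ends with an arc frozen at a level at most $\ell_q$. By Claim A, these paths contribute at most
$$\ell_q|x|\le\eta(1+2q\eta)\le(2q+1)\eta.$$
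The total is at most $1+2k\eta$. ∎

**Proof of Theorem 1(b).** Make all prices finite using Lemma 5. Lemma 7 still holds, and the bound of Lemma 8 becomes at most $1+3k\eta$. Choose a constant $\eta$ such that
$$B_I:=\rho(1+3k\eta)<\rho^*-\eta.$$
By (3), a yes-instance has $\mathrm{OPT}>0$. In a no-instance, every plan of cost at most $\beta B_F$ has $\operatorname{val}_{B_I/\rho}=0$.

The size of the network, and all numerators and denominators, are polynomial in $g$. An $(\alpha,\beta,\rho)$-algorithm would distinguish the two cases, since we could test whether its plan has strength greater than $B_I/\rho$. ∎

## 4. Dependence on the network size: proof of Theorem 2

Take $\Lambda$ to be the set of positive initial costs in the instance. Since $1-a/b\le\ln(b/a)$, for $q\ge1$ we have
$$\rho^*(\Lambda,1)\le1+\min\{q,\ 1+\ln(\ell_q/\ell_1)\}.$$
For $q=0$ we have $\rho^*(\Lambda,1)=1$. Both upper bounds now follow from Theorem 1(a).

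### The lower bound in (b)

We may assume that $\beta$ is an integer and $g\ge2$. Use the construction of Section 3, with finite prices and
$$q=4\lceil\log_2g\rceil,\qquad\Lambda=\{1,2,4,\dots,2^{q-1}\},\qquad\eta=\frac1{3k}.$$
Here $\rho^*=1/\beta+(q+1)/2$. A yes-instance admits strength greater than $q/2$ at cost at most $B_F$. A no-instance admits strength at most 2 at cost at most $\beta B_F$. Taking $B_I=q/2$ gives hardness for $\rho=q/4\ge\log_2g$.

Multiply all capacities and both budgets by $\beta\ell_kM$. This scales flows, costs and strengths equally. All data become integers bounded by a polynomial in $g$. Add isolated arcs until $m$ exceeds all these integers. Then $m$ is still polynomial in $g$, so $\rho\ge\delta\ln m$ for some constant $\delta>0$. ∎

### The lower bound in (a)

We use a chain in place of the grid. For an integer $q\ge6$, put
$$m=q(g+3),\quad\beta=2^m,\quad B_F=qg,\quad\eta=\frac1{2q},\quad K=\frac{1+\beta B_F/\eta}\eta.$$
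For $j=1,\dots,q$, take a junction $G_j$ of level $K^{j-1}$ and three further arcs:

- an *entry arc* from $s$ to its terminal $s_2$, of capacity $K^{-j}$, frozen at $K^j$;
- a *high exit* from its terminal $t_2$, of capacity $K^{-j}$, frozen at $K^j$;
- a *low exit* from its terminal $t_1$, frozen at $K^{j-1}$.

Both exits lead to the terminal $s_1$ of $G_{j+1}$, or to $t$ if $j=q$. All unspecified capacities are 1. All numbers have bit length polynomial in $m$.

*Yes-instances.* For each $j$, send $K^{-j}$ units through the $j$-th entry arc, along $P_2$ in $G_j$, and along $P_1$ in all later junctions. Raise $P_2$ in $G_j$ to $K^j$. This costs at most $g$ per junction, and the strength is $q$.

*No-instances.* Fix a plan of cost at most $\beta B_F$. Let $f_j$ be the flow on the $j$-th entry arc, and let $S_j$ be its contribution to the strength. Then $S_j\le K^jf_j\le1$.

If $f_j<\eta K^{-j}$ for all $j$, the strength is at most $q\eta$. Otherwise, let $i$ be the least index with $f_i\ge\eta K^{-i}$. Then $S_j\le\eta$ for $j<i$.

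Now let $j>i$. All $f_i$ units enter $G_j$ at $s_1$, and at most $K^{-j}$ of them take its high exit. So the flow traversing $G_j$ from $s_1$ to $t_1$ is at least
$$(\eta K-1)K^{-j}=\beta B_FK^{-j}/\eta.$$
A flow-carrying path starting with the $j$-th entry arc either takes the low exit of $G_j$ or is covered by Lemma 6. In both cases $c_P\le K^{j-1}+\eta K^j\le2\eta K^j$. Hence $S_j\le2\eta$.

The total strength is therefore at most $1+2q\eta=2$, and at most 3 after applying Lemma 5. Taking $B_I=q/2$ gives hardness for $\rho=q/6$. Choose $q=g^a$ for a sufficiently large constant $a=a(\varepsilon)$. Then $q/6\ge m^{1-\varepsilon}$. ∎

## 5. Fixed protection: proof of Theorem 3

Let $\ell_1<\dots<\ell_q$ be the positive interdiction costs. Theorem 2.1 of [1] states that FP is solved by maximizing
$$\frac1{\ell_j}\Big(\sum_P\min\{c_P,\ell_j\}\,x_P-B_I\Big)$$
over flows $x$ for each $j$, and keeping the best solution.

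Fix $j$. For each $1\le i\le j$, introduce an $s$–$t$ arc flow $y^i$ supported on the arcs with $c_e\ge\ell_i$. Consider the linear program
$$\max\Big\{\sum_{i\le j}\ell_i|y^i| : \sum_{i\le j}y^i(e)\le u_e\ \text{ for all }e\Big\}.\tag{5}$$
Its value equals $\max_x\sum_P\min\{c_P,\ell_j\}x_P$. In one direction, group the paths of $x$ by the value of $\min\{c_P,\ell_j\}$. In the other, decompose each $y^i$ into paths. Each of these paths has $\min\{c_P,\ell_j\}\ge\ell_i$.

The constraint matrix of (5), including flow conservation, has entries in $\{0,\pm1\}$ and $O(m^2)$ rows and columns. Tardos's algorithm [13] solves a linear program with a number of arithmetic operations polynomial in the encoding length of its matrix, on numbers of polynomial length. So the $q\le m$ programs (5) can be solved in strongly polynomial time. The same holds for the path decompositions. ∎

This algorithm is not combinatorial. By [1, Lemma 2.3], a combinatorial one would also solve multicommodity flow feasibility combinatorially.

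## 6. Maximum Robust Flow: proof of Theorem 4

Apart from the notation for flows, this section is independent of the previous ones. MRF asks for a flow maximizing
$$\operatorname{rob}(x)=\min_{|Z|\le k}\ \sum_{P:\,P\cap Z=\emptyset}x_P,$$
where $Z$ ranges over sets of arcs.

Evaluating $\operatorname{rob}(x)$ is itself hard. A gap in the optimal value would therefore not directly rule out an algorithm that only outputs a flow. We instead use the output flow to prune a search tree.

Let $H$ be a graph and let $2\le\kappa\le|V(H)|$. Call $(H,\kappa)$ *good* if $H$ has a $\kappa$-clique. Call it *$\delta$-sparse* if every $\kappa$ vertices span at most $\delta\binom\kappa2$ edges.

**Lemma 9.** Let $T\ge2$ be an integer with $4\delta T^3<1$. Suppose we are given pairs $(H_1,\kappa_1),\dots,(H_T,\kappa_T)$, each of which is good or $\delta$-sparse. Using polynomial time and one call to an MRF algorithm with ratio less than $T/4$, we can discard one pair so that, if some pair was good, a good pair remains.

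*Proof.* Put $p_r=\binom{\kappa_r}2$ and $p=\max_rp_r$. The *items* are the vertices of the disjoint graphs $H_r$, together with markers $z_1,\dots,z_T$. Let $n$ be the number of items.

For every edge $uv$ of $H_r$, create $\lceil p/p_r\rceil$ copies of the *triple* $\{u,v,z_r\}$. Let $\sigma$ be the total number of triples. If $\sigma<p$, no pair is good and we discard any pair. Otherwise put
$$\mu=2\sigma,\qquad k=\mu n+\sigma-p.$$

The network has nodes $s,t,y$, one node for each item, and one for each triple. A *bundle* consists of $\mu$ parallel arcs of equal capacity. The *wide* arcs are:

- a single arc $s\to Q$ for each triple $Q$;
- a bundle $Q\to v$ for each triple $Q$ and each $v\in Q$;
- bundles $s\to v$ and $v\to t$ for each item $v$.

Each wide arc has capacity $T\mu^2(n+3\sigma)+n+T$. The *narrow* arcs are:

- a bundle $v\to t$ of total capacity $1/\kappa_r$ for each $v\in V(H_r)$;
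- a bundle $z_r\to y$ of total capacity $T$ for each $r$;
- a bundle $y\to t$ of total capacity $T$.

Let $x$ be the flow returned by the algorithm, and let $f_r$ be its flow on the bundle $z_r\to y$. Since $\sum_rf_r\le T$, some $r$ has $f_r\le1$. Discard this pair.

Suppose that it was the only good pair. We show that $\operatorname{rob}(x)\le2$ while the optimum is at least $T/2$. This contradicts the approximation ratio.

**Upper bound on $\operatorname{rob}(x)$.** Let $W$ consist of $z_r$ and a $\kappa_r$-clique of $H_r$. Choose $p$ triples contained in $W$. Delete the following arcs:

- $s\to Q$ for every other triple $Q$;
- the bundle $s\to v$ for every item $v\notin W$;
- the wide bundle $v\to t$ for every $v\in W$.

These are $k$ arcs. Every surviving path leaves an item of $W$ by a narrow arc. Hence $\operatorname{rob}(x)\le1+f_r\le2$.

**Lower bound on the optimum.** Send $T$ units on every $s$–$t$ path consisting only of wide arcs. There are $\mu^2(n+3\sigma)$ such paths. In addition, send the following *narrow flows*:

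- for every $i$ and every $v\in V(H_i)$, spread $1/\kappa_i$ units evenly over the paths $s\to v\to t$ that end in a narrow arc;
- spread $T$ units evenly over the paths $s\to z_r\to y\to t$.

This flow respects all capacities.

Let $Z$ be a set of at most $k$ arcs. If an all-wide path survives, then $T$ units survive. Otherwise, for every item $v$, the set $Z$ contains the whole wide bundle $s\to v$ or the whole wide bundle $v\to t$. *Designate* the second bundle if it is contained in $Z$, and the first otherwise. At most $\sigma-p<\mu/2$ arcs of $Z$ lie outside the designated bundles.

In particular, at least $p$ triples $Q$ keep their arc $s\to Q$. Let $W$ be their union. No bundle $Q\to v$ is entirely deleted. So for every $v\in W$, the wide bundle $v\to t$ is entirely deleted, and it is the designated one. The narrow flow through $v$ therefore meets no designated bundle. Each other deleted arc destroys at most a $1/\mu$ fraction of that flow, so at least half of it survives.

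If $z_r\in W$, at least $T/2$ units survive. Otherwise, all these triples come from sparse pairs. By averaging over $\kappa_i$-subsets, a set of at most $T\kappa_i$ vertices in a sparse $H_i$ spans at most
$$\delta\binom{T\kappa_i}2\le2\delta T^2p_i$$
edges. Each edge gives at most $2p/p_i$ triples. So if $|W\cap V(H_i)|\le T\kappa_i$ for all $i$, then $W$ would contain at most $4\delta T^3p<p$ triples, which is false.

Hence $|W\cap V(H_i)|>T\kappa_i$ for some $i$. These vertices carry more than $T$ units of narrow flow, and again at least $T/2$ units survive. ∎

We use three published results.

1. **Dinur [6].** There are constants $d,\varepsilon_0>0$ and a polynomial-time reduction with the following properties. It maps a 3SAT formula with at most $N$ clauses to one with $N\operatorname{polylog}N$ clauses, in which each variable occurs at most $d$ times. Satisfiable formulas stay satisfiable. For an unsatisfiable formula, no assignment satisfies more than a $1-\varepsilon_0$ fraction of the new clauses.

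2. **Manurangsi [5, Section 3].** There is $a=a(d,\varepsilon_0)>0$ with the following property. Given such a formula on $n$ variables and an integer $\ell\in[n^{3/4}/a,\ n/2]$, one can construct a graph $H$ on $2^\ell\binom n\ell$ vertices in time polynomial in its size. With $\kappa=\binom n\ell$, the pair $(H,\kappa)$ is good if the formula is satisfiable, and $2^{-a\ell^4/n^3}$-sparse otherwise.

3. **[5, Section 2.1].** Almost-ETH implies the same time lower bound in terms of the number of clauses.

**Proof of Theorem 4.** Suppose the approximation algorithm exists, and put $\xi=\varepsilon/10$. Let $\varphi$ be a 3SAT formula, and let $N$ be its number of clauses plus its number of variables. We may assume that $N$ is large.

Consider any formula with at most $N$ clauses. Apply result 1, and take disjoint copies if necessary, so that the number $n$ of variables satisfies $N\le n\le N\operatorname{polylog}N$. Apply result 2 with $\ell=\lceil n^{1-\xi}\rceil$. The resulting graph has at most $2^{N^{1-\xi/2}}$ vertices. The pair is good if the formula is satisfiable. Otherwise it is $\delta$-sparse for $\delta=2^{-N^{1-5\xi}}$.

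Put $T=\lceil2^{N^{1-6\xi}}\rceil$, so that $4\delta T^3<1$. For $T$ such pairs, the network of Lemma 9 has $m\le2^{O(N^{1-\xi/2})}\le2^N$ arcs. On this network the approximation ratio is at most $2^{N^{1-\varepsilon}}<T/4$, so the lemma applies.

Maintain a list of formulas, initially containing only $\varphi$. For each variable in turn, replace every member of the list by the two formulas that fix this variable with a unit clause. Then, while the list has at least $T$ members, apply Lemma 9 to $T$ of them and discard one.

If $\varphi$ is satisfiable, the list always contains a satisfiable formula. At the end all variables are fixed, and each remaining assignment can be checked directly.

There are $O(NT)$ applications of the lemma, so the total running time is $2^{O(N^{1-\xi/2})}$. Since $N$ is at most four times the number of clauses, result 3 shows that this contradicts Almost-ETH. The networks used are acyclic, and their paths have at most four arcs. ∎

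Theorem 4 does not match the $O(k)$ upper bound of [2], and it does not establish NP-hardness of approximation for MRF.
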